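# A short proof of the Zhang–Elia theorem on cache-aided broadcasting with mixed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Elia determined, within a factor of 4, the optimal delivery time of the cache-aided multi-antenna broadcast channel with delayed and imperfect current channel knowledge at the transmitter (CSIT). We give a short, self-contained proof. One integer recursion replaces the Q-MAT scheme, an elementary entropy comparison replaces the reduction to Gaussian inputs, and one double count replaces the case analysis of the gap. The proof gives a factor of 2.

## 1. Model and theorem

A transmitter with $K$ antennas holds $N\ge K$ independent uniform files $W_1,\dots,W_N$ of $f$ bits each. Each of $K$ single-antenna users caches an arbitrary $Mf$-bit function $Z_k$ of the library. User $k$ then requests $W_{d_k}$, for an arbitrary demand $d\in[N]^K$. Write
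$$\gamma=M/N,\qquad \Gamma=K\gamma,\qquad H_m=1+\tfrac12+\dots+\tfrac1m .$$
Logarithms are binary.

In slot $t=1,\dots,n$, user $k$ receives coordinate $k$ of
$$y_t=G_tx_t+z_t,\qquad G_t=\hat G_t+\tilde G_t ,$$
where the $z_t$ are i.i.d. $\mathcal{CN}(0,I)$. The library, the noise and the channel process are independent. Put $\Omega_t=(\hat G_\tau,\tilde G_\tau)_{\tau\le t}$. The input $x_t$ is a function of the library, $d$, $\Omega_{t-1}$ and $\hat G_t$, and satisfies $\mathbb E\|x_t\|^2\le P$. User $k$ decodes from its outputs, $Z_k$, $d$ and $\Omega=\Omega_n$.

We use the mixed-CSIT model of [1], made explicit as in [4], on which the converse of [1] rests. Fix $\alpha\in[0,1]$.

* The error $\tilde G_t$ is independent of $(\Omega_{t-1},\hat G_t)$. Its entries are i.i.d. $\mathcal{CN}(0,\sigma^2)$, with $\sigma^2=P^{-\alpha+o(1)}$.
* Uniformly in $t$ and $P$, the moment $\mathbb E\|G_t\|^2$ is bounded, and the inverses of the square submatrices of $G_t$ are bounded in probability. This holds for any fixed finite-variance fading law whose submatrices have full rank almost surely.

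A time $T$ is *achievable* if some sequence of schemes with $P,f\to\infty$ has error probability tending to zero for every demand, and $\limsup (n\log P)/f\le T$. Let $T^*$ be the infimum of the achievable times. Section 5 treats longer feedback delays and the convention in which $n\to\infty$ first.

If $\Gamma=K$, nothing needs to be sent. So let $\Gamma\in\{1,\dots,K-1\}$. For integers $\Gamma\le\eta\le K-1$, define
$$\rho_\eta=\frac{1-\eta/K}{H_K-H_\eta},\qquad 
T_\eta=\frac{1-\gamma}{\alpha+(1-\alpha)\rho_\eta},\qquad 
\alpha_\eta=\frac{\eta-\Gamma}{\Gamma(H_K-H_\eta-1)+\eta}.$$

**Theorem.** *If $\alpha\ge\alpha_\eta$, then $T_\eta$ is achievable and $T_\eta<2T^*$. Moreover,*
$$T^*=T_{K-1}=1-\gamma\qquad\text{whenever}\qquad\alpha\ge\alpha_{K-1}=\frac{K(1-\gamma)-1}{(K-1)(1-\gamma)} .$$

The number $\rho_\eta$ is the harmonic mean of $\frac{\eta+1}K,\dots,\frac KK$. It therefore increases with $\eta$ up to $\rho_{K-1}=1$, and
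$$1-\gamma\ \le\ T_\eta=\frac{(K-\Gamma)(H_K-H_\eta)}{(K-\eta)+\alpha\bigl(\eta+K(H_K-H_\eta-1)\bigr)}\ \le\ T_\Gamma. \tag{1}$$
Taking the largest admissible $\eta$ gives Theorem 1 of [1], with 2 in place of 4. Taking $\eta=\Gamma$, which is always admissible, gives Theorem 2 of [1].

### Previous work and what is new

The best published result I know is the factor 4 of Zhang and Elia [1], and I know of no later simplification of its proof. The abstract of their preliminary report [2] announced a factor 2, while the later versions, including the journal version, state 4. The contribution claimed here is the proof, which replaces each of the three ingredients that [1] imports.

| Step | Existing proof | This paper |
|---|---|---|
| Delivery | Q-MAT [3]: rounds of phases, a special two-stage quantizer, separate cases $\alpha\le\frac12$ and $\alpha\ge\frac12$, and induction across rounds | One recursion with ordinary rounding (Lemma 1), and one pass through the phases |
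| Converse | An auxiliary channel with a side link, a reduction to Gaussian inputs, and Lemma 2 of [4] | Jensen and Cauchy–Schwarz for an arbitrary input law (Lemma 3), and a telescoping sum |
| Gap | Three ranges of $\gamma$ with numerical estimates in [5], then two ranges in [1] | One double count, with no ranges of $\gamma$ |

Several ideas are borrowed.

* The placement is that of Maddah-Ali and Niesen [6], as modified in [1]. The phases are those of Maddah-Ali and Tse [7].
* Resending old interference at high power comes from [3]. Backward decoding is classical, and was used with mixed CSIT for two users in [8].
* Lemma 3 adapts the potential method for projections of fractals [9]. Aligned image sets [10] give related entropy comparisons for discretized channels.
* The weighted chain of receivers follows [4, 11], and averaging over demands follows [12].

No result of these papers is assumed. We use only textbook facts about entropy.

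## 2. Achievability

In this section, $\|\cdot\|$ is the maximum-modulus norm on vectors and the induced norm on matrices. Rounding each coordinate to a nearest Gaussian integer is written $\lfloor\cdot\rceil$. The number of slots is fixed and $P$ is large. Put
$$\lambda=\log P,\qquad 
A=\bigl\lfloor\lambda^{-3}\min(\sigma^{-1},P^{\alpha/2})\bigr\rfloor,\qquad 
B=\bigl\lfloor\lambda^{-2K-5}P^{(1-\alpha)/2}\bigr\rfloor .$$
Define the digit sets $D_q=\{r+r'i\in\mathbb Z[i]:0\le r,r'<q\}$ for $q\ge1$, and $D_0=\{0\}$. A digit of $D_A$ carries $(\alpha-o(1))\log P$ bits. A digit of $D_B$ carries $(1-\alpha-o(1))\log P$ bits.

Let $F_t=\hat G_t^{-1}$ if $\alpha>0$. If $\alpha=0$, then $A=0$ and we put $F_t=0$. Let $E_t=\tilde G_tF_t$. Call slot $t$ *good* if

* $z_t$, $G_t$, $F_t$ and the inverses of all square submatrices of $G_t$ have norm at most $\lambda/20$, and
* $A\|E_t\|\le1/20$.

When $\alpha>0$, we have $\tilde G_t\to0$ in probability. Hence $F_t=(G_t-\tilde G_t)^{-1}$ exists with probability tending to 1, and both $F_t$ and $E_t/\sigma$ are bounded in probability. So for every $\alpha$, all slots are good with probability tending to 1, and it suffices to decode on this event. The transmitter sends 0 whenever its prescribed input is undefined or has power above $P$.

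### 2.1 The recursion

In each slot, the transmitter sends each user its interference from the previous slot, placed just above a fresh private digit. Read backwards, this lets every user remove its interference. Read forwards, it gives fresh linear equations in the multicast symbols.

**Lemma 1.** *Let $v_1,\dots,v_\ell\in\mathbb Z[i]^K$ be supported on the first $m$ coordinates, with $\|v_t\|\le b\le\lambda^{2K}B$. Let $a_1,\dots,a_\ell\in D_A^K$. In $\ell+K$ good slots, the transmitter can produce vectors $u_1,\dots,u_\ell\in\mathbb Z[i]^K$, with $\|u_t\|\le\lambda^2b/2$, such that:*

1. *User $k$ learns every $a_{t,k}$ exactly, and every $u_{t,k}$ to within 1.*
2. *For any set $J$ of $m$ users, anyone who knows $\Omega$ and knows all $u_{t,k}$ with $k\in J$ to within 1 can recover $v_1,\dots,v_\ell$.*

*Proof.* Set $u_0=0$. For $t=1,\dots,\ell$, let
$$x_t=\lambda^2v_t+2\lambda F_t(Au_{t-1}+a_t),\qquad 
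u_t=\bigl\lfloor\lambda G_tv_t+2AE_tu_{t-1}\bigr\rceil. \tag{2}$$
Delayed CSIT lets the transmitter compute $u_t$ after slot $t$. Finish with one slot for each user $k$, sending $\lambda^2u_{\ell,k}$ from the first antenna. Dividing by $\lambda^2$ times its channel coefficient and rounding, user $k$ obtains $u_{\ell,k}$.

*Size.* Rounding at most doubles a modulus, since 0 is a candidate. Thus $\|u_t\|\le\lambda^2b/10+\|u_{t-1}\|/5$, and $\|u_t\|\le\lambda^2b/2$ by induction. Every input has norm $O(\lambda^4b(1+A)+\lambda^2A)=O(\sqrt P/\lambda)$, so the power constraint holds.

*Backwards.* For $\alpha>0$ we have $G_tF_t=I+E_t$, and for $\alpha=0$ we have $Au_{t-1}+a_t=0$. In both cases, (2) gives
$$y_t/\lambda=u_t+2(Au_{t-1}+a_t)+e_t, \tag{3}$$
where $e_t$ is the rounding error plus $2E_ta_t+z_t/\lambda$. Hence
$$\|e_t\|\le\tfrac1{\sqrt2}+\tfrac{2\sqrt2}{20}+\tfrac1{20}<1 .$$
If $\alpha=0$, this already proves claim 1. Otherwise, suppose user $k$ knows $u_{t,k}$. By (3) and rounding, it finds $Au_{t-1,k}+a_{t,k}$. Division by $A$ with remainder gives $u_{t-1,k}$ and $a_{t,k}$. Descending from $t=\ell$ proves claim 1.

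*Forwards.* Suppose the whole vector $u_{t-1}$ is known, as it is for $t=1$. By (2), the coordinates of $\lambda G_tv_t$ in $J$ are then known to within 2. Inverting an $m\times m$ submatrix of $G_t$ gives $v_t$ to within $1/10$, hence exactly. Now (2) gives the whole vector $u_t$. Induction proves claim 2. ∎

### 2.2 Multicasting

**Lemma 2.** *Let $L$ be a positive multiple of $K!$, and put $n_0=L(H_K-H_\eta)$. In at most $n_0+K2^K$ good slots, one can deliver both*

* *$n_0$ private digits of $D_A$ to each user, and*
* *a message of $L(1-\eta/K)\big/\binom{K-1}{\eta}$ digits of $D_B$ to all members of each set of $\eta+1$ users.*

*Proof.* The integers $\ell_j=L\big/\bigl(j\binom Kj\bigr)$ satisfy $j\ell_j=(K-j)\ell_{j+1}$. We run phases $j=\eta+1,\dots,K$. At the start of phase $j$, each $j$-set $S$ has a message $V_S$ of $(K-j+1)\ell_j$ Gaussian integers, each of modulus at most $\lambda^{2j}B$. For $j=\eta+1$, these are the given messages.

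For each $S$, send $V_S$ by Lemma 1, with $m=K-j+1$, $\ell=\ell_j$ and fresh private digits. Write $u(S,k)$ for the resulting list $(u_{t,k})_{t\le\ell_j}$.

For each $(j+1)$-set $R$, with least element $r$, let $V_R$ consist of the $j$ lists
$$u(R\setminus\{k\},k)-u(R\setminus\{r\},r),\qquad k\in R\setminus\{r\}.$$
This is $j\ell_j=(K-j)\ell_{j+1}$ Gaussian integers of modulus at most $\lambda^{2j+2}B$, as the next phase requires.

We show by downward induction on $|S|$ that every $k\in S$ recovers $V_S$. Take $k'\notin S$ and put $R=S\cup\{k'\}$. By induction, user $k$ knows $V_R$, and hence knows $u(S,k')-u(R\setminus\{k\},k)$. By Lemma 1(1), it knows the second list to within 1, and therefore also the first. It knows $u(S,k)$ to within 1 as well. These are $K-|S|+1$ lists in all, so Lemma 1(2) yields $V_S$. For $S=[K]$ there is no $k'$, which starts the induction.

The private digits are recovered by Lemma 1(1). The scheme uses $\sum_j\binom Kj\ell_j=n_0$ slots, plus $K$ closing slots per set. ∎

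### 2.3 Caching

Choose $f$ divisible by $\eta\binom K\eta$, with $f=(n_0\log P)/T_\eta+O(1)$. Equivalently,
$$(1-\gamma)f=\bigl[\alpha(H_K-H_\eta)+(1-\alpha)(1-\eta/K)\bigr]L\log P+O(1). \tag{4}$$

Split a fraction $\Gamma/\eta$ of each file $W_p$ into equal pieces $W_{p,\tau}$, indexed by the $\eta$-sets $\tau\subset[K]$. User $k$ stores the pieces with $k\in\tau$. This is a fraction $\gamma$ of every file. The bits that a user lacks are either cached nowhere or cached by other users, and they number
$$(1-\gamma)f=\bigl[(\eta-\Gamma)+\Gamma(1-\eta/K)\bigr]f/\eta, \tag{5}$$
with the two terms in that order.

For each $(\eta+1)$-set $S$, use Lemma 2 to multicast as long a prefix as fits of
$$\bigoplus_{k\in S}W_{d_k,S\setminus\{k\}} .$$
Each $k\in S$ has cached all the other summands, so it obtains a prefix of its own piece. A user lies in $\binom{K-1}\eta$ such sets. Thus, up to $o(\log P)$, the two terms of (4) are its private capacity and its multicast capacity.

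The pieces suffice to fill the multicast capacity if the second term's share of the bracket in (4) is at most the second term's share in (5). This condition is
$$\alpha\,\Gamma(H_K-H_\eta)\ge(1-\alpha)(\eta-\Gamma),$$
which is exactly $\alpha\ge\alpha_\eta$.

By (4), the private digits then carry all but $o(\log P)$ of the remaining bits. One more closing slot per user carries the rest. The total is $n\le n_0+K2^K+K$ slots. Letting $P\to\infty$ and then $L\to\infty$ shows that $T_\eta$ is achievable.

## 3. Converse

Norms are now Euclidean. We write $\mathsf H$ for entropy and $h$ for differential entropy.

### 3.1 Comparing two receivers

**Lemma 3.** *Let $X\in\mathbb C^K$ satisfy $\mathbb E\|X\|^2\le Q$, and let $\mu,\mu'$ be fixed row vectors. Let $g\sim\mathcal{CN}(0,\sigma^2I)$ be a row vector and $z\sim\mathcal{CN}(0,1)$, with $X,g,z$ independent. For $0<\varepsilon\le1$,*
$$h(\mu X+z)-h\bigl((\mu'+g)X+z\mid g\bigr)\le\log(1+\sigma^{-2})+\varepsilon\log(1+2Q)+\log\tfrac1\varepsilon+2\log(2+\|\mu\|^2).$$

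*Proof.* We compare both entropies with one quantity that does not involve the channel. Let $X'$ be an independent copy of $X$, and put
$$\phi(x)=\mathbb E\,\frac1{1+\|x-X'\|^2},\qquad \Phi=-\mathbb E\log\phi(X).$$
Jensen's inequality gives $\Phi\le\log(1+\mathbb E\|X-X'\|^2)\le\log(1+2Q)$.

*Lower bound.* Let $\nu$ be the density of $z$. Given $g$, the output $Y=(\mu'+g)X+z$ has density $p_g(y)=\mathbb E_{X'}\,\nu(y-(\mu'+g)X')$. For a fixed vector $\Delta$, the number $\mathbb E_{g,z}\,\nu((\mu'+g)\Delta+z)$ is a value of a complex Gaussian density of variance $2+\sigma^2\|\Delta\|^2$. It is therefore at most
$$\frac1{\pi(2+\sigma^2\|\Delta\|^2)}\le\frac{1+\sigma^{-2}}{\pi(1+\|\Delta\|^2)} .$$
Taking $\Delta=X-X'$ gives $\mathbb E[p_g(Y)\mid X]\le(1+\sigma^{-2})\phi(X)/\pi$. By Jensen,
$$h(Y\mid g)=-\mathbb E\log p_g(Y)\ge\Phi+\log\pi-\log(1+\sigma^{-2}). \tag{6}$$

*Upper bound.* The function $q(y)=\frac\varepsilon\pi\,\mathbb E\,(1+|y-\mu X'|^2)^{-1-\varepsilon}$ is a probability density on $\mathbb C$. By Cauchy–Schwarz,
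$$1+|\mu\Delta+z|^2\le(1+\|\mu\|^2+|z|^2)(1+\|\Delta\|^2).$$
Together with the convexity of $r\mapsto r^{1+\varepsilon}$, this gives
$$q(\mu x+z)\ge\frac\varepsilon\pi\left(\frac{\phi(x)}{1+\|\mu\|^2+|z|^2}\right)^{1+\varepsilon}.$$
Since relative entropy is nonnegative,
$$h(\mu X+z)\le-\mathbb E\log q(\mu X+z)\le\log\tfrac\pi\varepsilon+(1+\varepsilon)\bigl(\Phi+\log(2+\|\mu\|^2)\bigr). \tag{7}$$
Subtract (6) from (7). ∎

### 3.2 The lower bound on $T^*$

**Lemma 4.** *Put $c_k=\bigl(K+1-k(\Gamma+1)\bigr)/K$. For every $s\in[K]$,*
$$(\alpha H_s+1-\alpha)\,T^*\ \ge\ C_s:=\sum_{k=1}^s\frac{c_k}k .$$

*Proof.* Fix a demand. Let $Y_k$ be the output sequence of user $k$. For any function $U$ of the library, put
$$\Psi_k(U)=\tfrac1k\,h(Y_1,\dots,Y_k\mid U,\Omega).$$

*Step 1: adding one receiver.* Fix $t$ and $j\le k<K$, and let $g$ be row $j$ of $\tilde G_t$. Let $\Theta$ consist of

* $U$, and all of $\Omega_t$ except $g$;
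* the outputs of users $1,\dots,k$ before slot $t$;
* the outputs of users $1,\dots,j-1$ in slot $t$.

Then $(g,z_{t,j},z_{t,k+1})$ is independent of $(x_t,\Theta)$. Apply Lemma 3 conditionally on $\Theta$, with $X=x_t$, $\mu$ equal to row $k+1$ of $G_t$, $\mu'$ equal to row $j$ of $\hat G_t$, and $\varepsilon=1/\log P$. Averaging over $\Theta$ by Jensen gives
$$h(y_{t,k+1}\mid\Theta)\le h(y_{t,j}\mid\Theta,g)+\beta,\qquad \beta=(\alpha+o(1))\log P,$$
where $\beta$ does not depend on the scheme or the slot.

Given $\Omega_t$, later channel states are independent of the library and the noise. So conditioning on all of $\Omega$ leaves the right side unchanged. Further conditioning can only decrease the left side. Summing over $t$ and $j$, the chain rule gives
$$k\,h(Y_{k+1}\mid Y_1,\dots,Y_k,U,\Omega)\le h(Y_1,\dots,Y_k\mid U,\Omega)+kn\beta .$$
Equivalently,
$$\Psi_{k+1}(U)-\Psi_k(U)\le\frac{n\beta}{k+1}. \tag{8}$$

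*Step 2: telescoping.* Let $U_k=(W_{d_1},Z_1,\dots,W_{d_k},Z_k)$, with $U_0$ empty. By Fano's inequality,
$$\begin{aligned}k\bigl(\Psi_k(U_{k-1})-\Psi_k(U_k)\bigr)&=I(W_{d_k},Z_k;Y_1,\dots,Y_k\mid U_{k-1},\Omega)\\&\ge\mathsf H(W_{d_k}\mid U_{k-1},Z_k)-o(f).\end{aligned}$$
The power constraint gives $\Psi_1(U_0)\le n(\log P+O(1))$. Conditioning on the whole library leaves only noise, so $\Psi_s(U_s)\ge n\log(\pi e)>0$. Divide the last display by $k$, sum over $k\le s$, and use (8) with $U=U_k$:
$$\sum_{k=1}^s\frac{\mathsf H(W_{d_k}\mid U_{k-1},Z_k)}k\le\bigl(1+\alpha(H_s-1)+o(1)\bigr)\,n\log P+o(f). \tag{9}$$

*Step 3: averaging.* Fix $d_1,\dots,d_{k-1}$. The pair $(U_{k-1},Z_k)$ consists of $k-1$ files and $k$ caches. By subadditivity of entropy and $N\ge K$,
$$\frac1N\sum_{p=1}^N\mathsf H(W_p\mid U_{k-1},Z_k)\ge\frac{N-(k-1)-kM}N\,f\ge c_kf .$$
Average (9) over $d\in[N]^K$, divide by $f$, and pass to the limit. ∎

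## 4. The gap

Lemma 4 with $s=1$ gives $T^*\ge1-\gamma=T_{K-1}$. Together with Section 2, this proves the optimality assertion. It also settles $\alpha=1$, where every $T_\eta$ equals $1-\gamma$.

Now let $\alpha<1$, and take $s=\lfloor(K+1)/(\Gamma+1)\rfloor$, the last index with $c_s\ge0$. We bound $C_s$ in two ways.

First, $c_1,\dots,c_s$ is a decreasing arithmetic progression from $1-\gamma$ to a nonnegative number. Its mean is at least $(1-\gamma)/2$. Weighting it by the decreasing weights $1/k$ can only increase the mean, by Chebyshev's sum inequality. Hence
$$C_s\ge\tfrac12(1-\gamma)H_s. \tag{10}$$

Second, count in two ways the integer pairs $(k,j)$ with $k\ge1$, $j>\Gamma$ and $k(j+1)\le K+1$:
$$KC_s\ \ge\ \sum_{k=1}^s\left(\Bigl\lfloor\frac{K+1}k\Bigr\rfloor-1-\Gamma\right)=\sum_{j=\Gamma+1}^K\Bigl\lfloor\frac{K+1}{j+1}\Bigr\rfloor .$$
Let $m\ge1$ be the term on the right with index $j$. Then $K+1<(m+1)(j+1)$, so
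$$K\le mj+m+j-1=2mj-(m-1)(j-1)\le2mj .$$
Thus $m\ge K/(2j)$, with strict inequality at $j=K$. Therefore
$$C_s>\tfrac12(H_K-H_\Gamma). \tag{11}$$

Combining Lemma 4 with (10), (11) and (1),
$$\frac1{T^*}\le\alpha\frac{H_s}{C_s}+(1-\alpha)\frac1{C_s}<\frac{2\alpha}{1-\gamma}+\frac{2(1-\alpha)}{H_K-H_\Gamma}=\frac2{T_\Gamma}\le\frac2{T_\eta}.$$
This completes the proof of the theorem. ∎

## 5. Other conventions for the model

**Longer feedback delay.** If channel states reach the transmitter after any fixed delay of $D$ slots, interleave $D$ copies of the scheme. The converse still applies, since the transmitter knows less.

**Long blocks at fixed power.** One may instead require vanishing error as $n\to\infty$ at each fixed $P$, and only then let $P\to\infty$. The converse covers this case by passing to a diagonal sequence.

For achievability, let the channel process be stationary and ergodic. Fix $L$, let $n$ be the length of the scheme of Section 2, and let $\delta=\delta(P)$ be the probability that a slot is not good. Run the scheme on many successive segments of long files. By the ergodic theorem, with probability tending to 1, at most a fraction $2n\delta$ of the segments meet a bad slot. At most that fraction of each user's bits is then wrong.

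To correct these errors, take a binary linear code of relative distance $5n\delta$ meeting the Gilbert–Varshamov bound. Send each user the syndrome of its file, using an ordinary single-user channel code. Since $\delta\to0$ as $P\to\infty$, the relative cost vanishes, and $T_\eta$ is again achievable.
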